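\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}

\title[Critical diffusion for generalized Keller-Segel]{On the critical diffusion for a generalized doubly parabolic Keller-Segel system on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional doubly parabolic Keller-Segel system of Burczak and Granero-Belinch\'on, in which the cells and the signal diffuse with orders $\alpha$ and $\beta$. For $\alpha\ge1$ and every $0<\beta\le2$ we prove that all solutions are global, with uniformly bounded density, with or without a logistic term. This removes every smallness assumption from the critical case $\alpha=1$, also for $\beta\le1$, where the signal is too slow to be approximated by an elliptic equation. Without the logistic term we prove finite time blow-up whenever $\alpha<1$ and $\beta\ne\alpha$, so the exponent $1$ is optimal for every $\beta$. Finally, for $(1+\beta)/2\le\alpha<1$ an arbitrarily weak logistic term prevents blow-up.
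\end{abstract}

\maketitle

\section{Introduction}

We study the system
\begin{align}
\pat u&=-\mu\Lambda^\alpha u+\pax(u\Lambda^{\beta-1}Hv)+ru(1-u),\label{eq1}\\
\pat v&=-\nu\Lambda^\beta v-\lambda v+u\label{eq2}
\end{align}
on the torus $\TT=[-\pi,\pi]$, with nonnegative initial data. Here $\Lambda=\sqrt{-\pax^2}$ and $H$ is the Hilbert transform. Throughout, $\mu,\nu>0$, $\lambda,r\ge0$ and $0<\alpha,\beta\le2$. The system is due to Burczak \& Granero-Belinch\'on \cite{BG}. As they do, we call $\alpha>1$, $\alpha=1$ and $\alpha<1$ subcritical, critical and supercritical.

\subsection{Motivation}
The unknown $u$ is the density of cells that perform L\'evy flights and are attracted by a chemical with concentration $v$. The basic question is how much diffusion is needed to prevent their collapse.

At a small length scale $\ell$ the cells diffuse in time $\ell^\alpha$ and the signal relaxes in time $\ell^\beta$. For $\beta>\alpha$ one may hope to neglect $\pat v$, which leads to a fractal Burgers equation for the primitive of $u$. For $\beta\le\alpha$ the drift remembers the past of the density at every scale, and it is not clear beforehand that the critical exponent is still $1$. We show that it is.

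\subsection{Plan of the paper and overview of the results}
Section \ref{s:prior} recalls earlier work, Section \ref{s:prel} fixes notation and Section \ref{s:res} states the results. Section \ref{s:crit} proves a continuation criterion. Section \ref{s:glob} proves global existence for arbitrary data when
\begin{itemize}
\item $\alpha\ge1$ and $r\ge0$,
\item $(1+\beta)/2\le\alpha<1$ and $r>0$.
\end{itemize}
Sections \ref{s:fast} and \ref{s:slow} prove blow-up for $r=0$ and $\alpha<1$, in the cases $\beta>\alpha$ and $\beta<\alpha$ respectively. Two linear estimates are placed in the Appendix.

\subsection{Novelties}
The core of the paper is the range $\beta\le1$. In the critical case a drift of size $B$ yields a H\"older exponent of order $1/B$, which in turn bounds the drift by $CB$. This circle does not close for large data. We break it by showing that little mass can sit where the drift is large, which replaces $CB$ with $CB^{31/32}$.

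In the supercritical case we use neither a moment identity nor a blow-up profile. We exhibit a value that a certain norm of the solution cannot take, within a connected family of data. For $\beta<\alpha$ this rests on a positivity property of the drift, which turns out to be comparable to a Riesz potential of the past flux.

\section{Some prior results}\label{s:prior}

\subsection{The parabolic-elliptic case}
In one dimension Escudero \cite{Esc} proved global existence for $\alpha>1$, Bournaveas \& Calvez \cite{BC} proved blow-up for $\alpha<1$, and Burczak \& Granero-Belinch\'on \cite{BGcrit} proved global smoothness for $\alpha=1$. With a logistic term and sensitivity $\chi$, solutions are global and bounded for $\alpha>1-r/\chi$, see \cite{BGbdd}.

\subsection{The doubly parabolic case}
The closest work is \cite{BG}. For $\alpha>1$ it gives global regular solutions if $\beta\ge\alpha/2$ or $r>0$, with time-uniform bounds if $r>0$ and $\beta\ge\alpha$. For $\alpha=1$ it gives global weak solutions if $r>0$. It gives regular ones if $r=0$, $\beta\ge1$, $\mu>1$ and the data are small in norms based on the Wiener algebra. For $\alpha<1$ it offers numerical evidence of blow-up. The alternative between global existence and blow-up for large data is listed as open in \cite{BGbdd}. The recent papers of Bronzi \& de Andrade \cite{BA} and de Andrade \& Planas \cite{AP} treat related systems in higher dimensions, for short times or small data.

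\subsection{Methods}
H\"older estimates for critical drift-diffusion equations are known for divergence-free BMO drifts (Caffarelli \& Vasseur \cite{CV}) and for bounded drifts (Silvestre \cite{Sil}). Our drift is compressible, and its boundedness is the main point to be proved. Lemma \ref{l:morrey} is a quantitative one-dimensional form of the estimate in \cite{Sil}, obtained with the moduli of continuity of Kiselev, Nazarov \& Shterenberg \cite{KNS}. Lemma \ref{l:freq} is a frequency-localized maximum principle as in Wang \& Zhang \cite{WZ}.

The blow-up proofs use the mass function of J\"ager \& Luckhaus \cite{JL}, threshold solutions in the spirit of Ni, Sacks \& Tavantzis \cite{NST}, eventual regularization as in Kiselev \cite{Kis}, and a localized form of Kaplan's test function argument \cite{Kap}.

\section{Preliminaries}\label{s:prel}

\subsection{Operators and notation}
Functions on $\TT$ are viewed as periodic functions on $\RR$. We write $\langle g\rangle$ for the mean and $\|g\|_p$ for the $L^p(\TT)$ norm. Recall that $\Lambda=\pax H$ and, for $0<\alpha<2$,
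\begin{equation}\label{lap}
\Lambda^\alpha g(x)=c_\alpha\int_0^\infty\frac{2g(x)-g(x+h)-g(x-h)}{h^{1+\alpha}}\,dh .
\end{equation}
Let $g=\langle g\rangle+\sum_{j\ge0}\Delta_jg$ be a smooth Littlewood-Paley decomposition. For noninteger $\sigma>0$, the $C^\sigma$ norm is equivalent to $|\langle g\rangle|+\sup_j2^{j\sigma}\|\Delta_jg\|_\infty$. Integration by parts in the Fourier integral shows that, for $i\in\{0,1\}$, the operator $e^{-t\Lambda^\beta}e^{-\rho\Lambda}\Lambda^aH^i\Delta_j$ is a convolution on $\RR$ with a kernel bounded by
\begin{equation}\label{ker}
C_{a,n}\,2^{j(1+a)}e^{-ct2^{j\beta}-c\rho2^j}(1+2^j|x|)^{-n}\qquad\text{for every }n.
\end{equation}
The same holds with any smooth dyadic cutoff in place of $\Delta_j$. The constants $c,C>0$ never depend on time, and $\approx$ means equality up to such constants.

\subsection{A notion of solution}
We use Theorems 1 and 2 of \cite{BG}. For $s\ge3$ and nonnegative $(u_0,v_0)\in H^s\times H^{s+\beta/2}$ there is a unique nonnegative maximal solution in $C([0,T_{max});H^s\times H^{s+\beta/2})$, and
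\begin{equation}\label{cont}
T_{max}<\infty\quad\Longrightarrow\quad\int_0^{T_{max}}\|\pax u\|_\infty+\|\Lambda^\beta v\|_\infty\,dt=\infty .
\end{equation}
A \emph{solution} always means this one. Smooth data give smooth solutions. As usual, the difference estimate behind uniqueness, interpolated with the higher energy estimates, shows that smooth solutions depend continuously on smooth data, in every $C^k$, on compact subintervals of $[0,T_{max})$.

Put $f=ru(1-u)$ and $M=\max\{\|u_0\|_1,2\pi\}$. Integrating \eqref{eq1} gives
\begin{equation}\label{mass}
\|u(t)\|_1\le M,\qquad \int_I r\|u\|_2^2+\|f\|_1\,dt\le C\quad\text{if }|I|\le1.
\end{equation}

\subsection{The drift}
Let $w=\Lambda^{\beta-1}Hv$, so that $w_x=\Lambda^\beta v$. Let $U$ be the zero-mean primitive of $u-\langle u\rangle$. The system becomes
\begin{equation}\label{sys}
u_t+\mu\Lambda^\alpha u=(uw)_x+f,\qquad w_t+\nu\Lambda^\beta w+\lambda w=\Lambda^\beta U.
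\end{equation}
Since $w(0)\in H^3$, Duhamel's formula and \eqref{ker} give
\begin{gather}
\|\Delta_jw(t)\|_p\le C2^{-5j/2}+C2^{-j}\sup_{s\le t}\|\Delta_ju(s)\|_p,\qquad 1\le p\le\infty,\label{wp}\\
|\Delta_jw(t,x)|\le C2^{-5j/2}+C\int_0^t\!\int_\RR\frac{2^{j\beta}e^{-c2^{j\beta}(t-s)}}{(1+2^j|x-y|)^3}\,u(s,y)\,dy\,ds.\label{wpt}
\end{gather}
A \emph{$j$-box} is the product of a time interval of length at most $2^{-j\beta}$ and a space interval of length $2^{-j}$. The integral in \eqref{wpt} is at most $C2^{j\beta}\sup_Q\iint_Qu$, where $Q$ runs over the $j$-boxes preceding $t$.

\section{Statement of results}\label{s:res}

\subsection{Continuation criterion}
We call a solution \emph{globally bounded} if
$$
T_{max}=\infty\quad\text{and}\quad\sup_{t\ge0}\big(\|u(t)\|_{W^{1,\infty}}+\|\Lambda^\beta v(t)\|_\infty\big)<\infty .
$$

\begin{prop}\label{p:crit}
Let $\alpha\le1$ and $1-\alpha<\sigma<1$. If $\sup_{t<T_{max}}\|w(t)\|_{C^\sigma}<\infty$, then the solution is globally bounded.
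\end{prop}

\subsection{Global-in-time solutions}
Our main result has no condition on $\beta$, on the coefficients or on the size of the data.

\begin{teo}\label{t:main}
Let $1\le\alpha\le2$, $0<\beta\le2$, $\mu,\nu>0$ and $\lambda,r\ge0$. For all nonnegative $(u_0,v_0)\in H^s(\TT)\times H^{s+\beta/2}(\TT)$, $s\ge3$, the solution of \eqref{eq1}-\eqref{eq2} is globally bounded.
\end{teo}

For $\beta<1$ the logistic term lowers the admissible order of diffusion by an amount that does not depend on $r$.

\begin{teo}\label{t:log}
Let $r>0$, $0<\beta<1$ and $(1+\beta)/2\le\alpha<1$. Then every solution is globally bounded.
\end{teo}

\subsection{Finite time blow-up}

\begin{teo}\label{t:blow}
Let $r=0$, $0<\alpha<1$, $0<\beta\le2$, $\beta\ne\alpha$, $\mu,\nu>0$ and $\lambda\ge0$. There are smooth, positive, even initial data for which
$$
T_{max}<\infty\quad\text{and}\quad\limsup_{t\to T_{max}}\|u(t)\|_\infty=\infty .
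$$
The same holds for $\beta=\alpha$ if $\mu/\nu$ is smaller than a positive constant depending on $\alpha$.
\end{teo}

\begin{corol}
Let $r=0$ and exclude the case $\alpha=\beta<1$. Then all solutions are global if and only if $\alpha\ge1$.
\end{corol}

\begin{corol}
Let $(1+\beta)/2\le\alpha<1$. Then all solutions are global if and only if $r>0$.
\end{corol}

\begin{remark}
For $r=0$ the only case that we leave open is $\alpha=\beta<1$ with $\mu/\nu$ not small. We do not claim that the exponent in Theorem \ref{t:log} is optimal.
\end{remark}

\section{Proof of Proposition \ref{p:crit}: Continuation criterion}\label{s:crit}

Apply Lemma \ref{l:morrey} with $\gamma=1-\alpha/4$. In its notation,
$$
A'\le C\xi^{\sigma-1}(1+A)-cA\xi^{-\alpha}+r,\qquad A\xi^\gamma\le M.
$$
If $A$ is large, then $\xi$ is small and $A'<0$. So $A$ is bounded and $\|\Delta_ju\|_\infty\le C2^{j\alpha/4}$. By \eqref{wp}, $w$ is bounded in $C^{1-\alpha/4}$.

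Let $T<T_{max}$ and $D=1+\sup_{t\le T}\|u\|_\infty$. Lemma \ref{l:freq} gives $\|\Delta_ju\|_\infty\le C2^{-3j\alpha/4}D^2$ on $[0,T]$. Hence
$$
D\le C+C\sum_j\min\{2^{j\alpha/4},2^{-3j\alpha/4}D^2\}\le CD^{1/2}.
$$
Thus $D\le C$, and $u$ is bounded in $C^{3\alpha/4}$.

If $u$ is bounded in $C^s$ with $0<s<1$, then so are $f$ and, by \eqref{wp}, $w_x$. The remainder in Lemma \ref{l:freq} equals
$$
\int_\RR\varphi_j'(x-y)(w(y)-w(x))(u(y)-u(x))\,dy+u(x)\Delta_jw_x(x)=O(2^{-js}),
$$
so $\|\Delta_ju\|_\infty\le C2^{-j(s+\alpha)}$. After finitely many steps the exponent exceeds $1$. Then $u_x$ and $w_x$ are bounded, and \eqref{cont} gives $T_{max}=\infty$. \qed

\section{Proof of Theorems \ref{t:main} and \ref{t:log}: Global existence}\label{s:glob}

\begin{proof}[Proof of Theorem \ref{t:main} for $\alpha>1$]
By \eqref{mass} and \eqref{wp}, $\|\Delta_jw\|_p\le C2^{-j/p}$. So $w$ is bounded in $L^p$ for all $p<\infty$. Fix $p$ with $1+1/p<\alpha$ and let $D$ be as above. Then $\|uw\|_p+\|u\|_p\le CD^{1-1/(2p)}$. We apply Duhamel's formula to
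$$
u_t+(\mu\Lambda^\alpha+1)u\le(uw)_x+u+r .
$$
The semigroup is positive, and $\|\pax^ie^{-t\mu\Lambda^\alpha}g\|_\infty\le C(1+t^{-(i+1/p)/\alpha})\|g\|_p$ for $i=0,1$. Therefore $D\le CD^{1-1/(2p)}$. So $u$ is bounded, and $w$ is bounded in $C^s$ for all $s<1$.

If $u$ is bounded in $C^s$ with $0\le s<1$, Duhamel's formula gives $\|\Delta_ju\|_\infty\le C2^{-j(s+\alpha-1)}$. We iterate and conclude with \eqref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $\alpha=1$]
We work on $[0,T]$, where $T<T_{max}$, and set
$$
B=2+\sup_{t\le T}\|w(t)\|_\infty .
$$
All constants are independent of $T$ and $B$.

\textbf{Step 1. (A H\"older exponent of order $1/B$)}
Let $b=b_{1/2}$ be the constant of Lemma \ref{l:morrey}, and take $\gamma=\min\{1,b/4\}/B\le1/2$. Then
$$
A'\le2BM\xi^{-1/2}-\tfrac b2A\xi^{-1}+r .
$$
Note that $B^{2\gamma}\le C$. If $A\ge MB^{2\gamma}$, then $\xi\le B^{-2}$, so $A'\le(2M+r-bA/2)\xi^{-1}$. Since $A(0)\le\|u_0\|_\infty$, we get $A\le C$. Hence an interval of length $\ell\le1$ carries mass at most $C\ell^\gamma$. By \eqref{mass} and \eqref{wp},
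\begin{equation}\label{blocks}
\|\Delta_jU\|_\infty+\|\Delta_jw\|_\infty\le C2^{-j\gamma},\qquad\|\Delta_jU\|_1+\|\Delta_jw\|_1\le C2^{-j}.
\end{equation}
By Proposition \ref{p:crit}, it remains to prove $B\le C$. We shall use $\|U\|_\infty\le C$ and
\begin{equation}\label{Ueq}
U_t+\mu\Lambda U=uw-\langle uw\rangle+F,\qquad\|F\|_\infty\le C\|f\|_1,
\end{equation}
where $F$ is the zero-mean primitive of $f-\langle f\rangle$.

\textbf{Step 2. (The case $\beta>1$)}
The function $Y=U-\nu w$ solves
$$
Y_t+(\nu\Lambda^\beta+\lambda)Y=(\lambda-\mu\Lambda)U+uw-\langle uw\rangle+F .
$$
Let $Y_F$ be the contribution of $F$ to Duhamel's formula. The semigroup decays exponentially on bounded zero-mean functions, so $\|Y_F\|_\infty\le C$ by \eqref{mass}. The $j$-th block of the other source terms is $O(B2^j)$. With \eqref{blocks} this gives
$$
\|\Delta_j(Y-Y_F)\|_\infty\le C\min\{1,B2^{-j(\beta-1)}\}.
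$$
Summing over $j$, we obtain $B\le C\log B$, so $B\le C$.

\textbf{Step 3. (Local energy estimates for $\beta\le1$)}
Write $[g]=\|\Lambda^{1/2}g\|_2$, so that
$$
[g]^2=c\iint_{\TT^2}\frac{|g(x)-g(y)|^2}{\sin^2((x-y)/2)}\,dx\,dy .
$$
This formula gives $[\phi g]\le\|\phi\|_\infty[g]+\|g\|_\infty[\phi]$ and
\begin{equation}\label{ims}
\int_\TT\phi^2g\,\Lambda g\ge[\phi g]^2-\|g\|_\infty^2[\phi]^2 .
\end{equation}
By \eqref{blocks}, $[U]^2+[w]^2\le C\sum_j2^{-j\gamma}\le CB$. Since $\beta\le1$, \eqref{sys} then gives $\|\Lambda^{-1/2}w_t\|_2\le CB^{1/2}$.

Let $2^n\ge B$, $\ell=2^{-n}$ and $\tau=\ell^\beta\ge\ell$. Let $Q$ be an $n$-box with time interval $I$. Take a cutoff $0\le\phi\le1$ that equals $1$ on the space interval of $Q$, has support of length $3\ell$, and satisfies $|\phi'|\le C/\ell$. Then
$$
[\phi]\le C,\qquad[\phi U]\le CB^{1/2},\qquad[\phi w]\le CB .
$$
The term $E=F-\langle uw\rangle$ satisfies $\int_I\int\phi|E|\le C\ell(1+B\tau)\le C\tau$.

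Testing \eqref{Ueq} with $\phi w$ gives
$$
\int_I\!\int\phi uw^2=\int\phi wU\,\Big|_{\partial I}+\int_I\!\int\big(\mu\phi w\Lambda U-\phi Uw_t-\phi wE\big)\le CB^{3/2}\tau .
$$
By the Cauchy-Schwarz inequality and \eqref{mass},
\begin{equation}\label{flux}
\int_I\!\int\phi u|w|\le CB^{3/4}\tau .
\end{equation}
Next we test \eqref{Ueq} with $\phi^2U$. By \eqref{ims} and \eqref{flux},
\begin{equation}\label{half}
\int_I[\phi U]^2\,dt\le CB^{3/4}\tau .
\end{equation}

Let $W_n=\sum_{j\le n}\Delta_jw$. Then $[w-W_n]\le CB^{1/2}$ and $\|w-W_n\|_1\le C\ell$. Since $\phi u=(\phi U)_x-\phi'U+\phi\langle u\rangle$, we have
$$
\Big|\int\phi u\,(w-W_n)\Big|\le CB^{1/2}[\phi U]+C .
$$
With \eqref{flux} and \eqref{half} this yields $|\int_I\int\phi uW_n|\le CB^{7/8}\tau$. By \eqref{blocks} and \eqref{sys},
\begin{equation}\label{slow}
|\pax W_n|\le C/\ell,\qquad|\pat W_n|\le C/\tau .
\end{equation}
So $W_n$ oscillates by at most $C$ on $I\times\operatorname{supp}\phi$. Since $\phi u\ge0$, we conclude that
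\begin{equation}\label{key}
\iint_Qu\,|W_n|\le CB^{7/8}\tau\qquad\text{for every $n$-box }Q.
\end{equation}

\textbf{Step 4. (Summation over scales)}
Multiply \eqref{wpt}, with $j=n$, by $|W_n(t,x)|$. The first term contributes at most $CB2^{-5n/2}\le C$. In the integral we use \eqref{slow} in the form
$$
|W_n(t,x)|\le|W_n(s,y)|+C(t-s)/\tau+C|x-y|/\ell .
$$
We tile $[0,t]\times\RR$ by $n$-boxes and apply \eqref{key} and \eqref{mass} on each. The result is
$$
W_n^2-W_{n-1}^2\le2|\Delta_nw|\,|W_n|\le CB^{7/8}\qquad\text{if }2^n\ge B.
$$
For $2^n<B$ we have $|W_n|\le C\log B$. Summing up to $J=\lceil B^{17/16}\rceil$ gives $W_J^2\le CB^{31/16}$. By \eqref{blocks}, $|w-W_J|\le CB2^{-J\gamma}\le C$. Therefore $B\le CB^{31/32}$, so $B\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
By \eqref{wpt} and the Cauchy-Schwarz inequality,
\begin{equation}\label{L2box}
\|\Delta_jw\|_\infty\le C2^{-5j/2}+C2^{-j(1-\beta)/2}\sup_Q\|u\|_{L^2(Q)},
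\end{equation}
with the supremum over $j$-boxes. Since $r>0$, \eqref{mass} shows that $w$ is bounded in $C^{(1-\beta)/2}\subset C^{1-\alpha}$. For small $\gamma>0$, Lemma \ref{l:morrey} now gives $A'\le C-cA$. So an interval of length $\ell\le1$ carries mass at most $C\ell^\gamma$.

Let $Q$ be a $j$-box and $\tau=2^{-j\beta}$. Test \eqref{eq1} with a smooth cutoff at scale $\tau^{1/2}$ that equals $1$ on the space interval of $Q$. This gives $r\iint_Qu^2\le C\tau^{\gamma/2}+C\tau^{1/2}$. By \eqref{L2box}, $w$ is bounded in $C^\sigma$ with $\sigma=(1-\beta)/2+\beta\gamma/4>1-\alpha$, and Proposition \ref{p:crit} applies.
\end{proof}

\section{Proof of Theorem \ref{t:blow}: Blow-up with a fast signal}\label{s:fast}

\subsection{Reductions common to both cases}
Let $r=0$ and $\alpha<1$. By \eqref{wp} and Proposition \ref{p:crit}, a solution with bounded $u$ is global. So it suffices to find a solution with $T_{max}<\infty$. For an integer $N\ge1$ consider
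\begin{equation}\label{norm}
u_t+\Lambda^\alpha u=(uw)_x,\qquad\varepsilon w_t+\cL w=\Lambda^\beta U,
\end{equation}
where
$$
\varepsilon=\frac\mu\nu N^{\alpha-\beta},\qquad\cL=\Lambda^\beta+\lambda_N,\qquad\lambda_N=\frac{\lambda}{\nu N^\beta}.
$$
If $(u,w)$ solves \eqref{norm}, then $(\mu\nu N^\alpha u,\mu N^{\alpha-1}w)(\mu N^\alpha t,Nx)$ solves \eqref{sys}. Every smooth odd $w_0$ comes from a smooth, positive, even $v_0$. We may therefore work with \eqref{norm}. \emph{We assume, for a contradiction, that all its smooth solutions with positive even $u$ and odd $w$ are global.}

Put $m=\langle u\rangle$ and $Z(t,x)=\int_0^xu(t,y)\,dy=U+mx$. This function is odd and nondecreasing on $\RR$, and
\begin{equation}\label{Zeq}
Z_t+\Lambda^\alpha Z=wZ_x ,
\end{equation}
with $\Lambda^\alpha$ given by \eqref{lap}. Functions defined for $x>0$ are always extended as odd functions. For such functions and $x>0$,
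\begin{equation}\label{odd}
\Lambda^\alpha g(x)=\int_0^\infty(g(x)-g(y))k(x,y)\,dy+k_0x^{-\alpha}g(x),
\end{equation}
where $k(x,y)=c_\alpha(|x-y|^{-1-\alpha}-(x+y)^{-1-\alpha})>0$ and $k_0=2c_\alpha/\alpha$. In particular, if $g\ge0$ on $(0,\infty)$ and $g(x)=0$, then $\Lambda^\alpha g(x)\le0$. We have $\Lambda^\alpha x^s=k_sx^{s-\alpha}$. By concavity or convexity the integrand in \eqref{lap} has a sign, and we find
$$
k_s>0\quad(0\le s<1),\qquad k_{1+\delta}\le-c\delta\quad(0<\delta\le\alpha/2).
$$

\subsection{The case $\beta\ge\alpha$}
We only use that $\beta\ge\alpha$ and that $\varepsilon+\lambda_N$ is small. The latter holds for large $N$ if $\beta>\alpha$, and also if $\beta=\alpha$ and $\mu/\nu$ is small. Take
$$
u_0=\frac{m\sinh s}{\cosh s-\cos x},\qquad w_0=U_0,\qquad(m,s)\in(0,m_0]\times(0,1],
$$
and let $\cN(m,s)=\max_{[0,2]\times[-\pi,\pi]}|x|^\alpha u$. This function is continuous. It tends to $0$ as $m\to0$ and to $\infty$ as $s\to0$. Set
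$$
C_1=1+k_0/(1-\alpha),\qquad A_0=32C_1 .
$$
Then $\cN=3A_0$ for some $(m,s)$. We show that this is impossible when $m_0$ and $\varepsilon+\lambda_N$ are small. The constants $c,C$ below depend only on $\alpha$ and $\beta$.

\textbf{Step 1. (The drift is close to $U$)}
Let $\varrho_j(x)=2^{-j}+\operatorname{dist}(x,2\pi\ZZ)$. From $\cN=3A_0$ we get $|\Delta_ju|\le C\varrho_j^{-\alpha}$. By \eqref{ker} and $w_0=U_0$, any bound of $\Delta_ju$ by a multiple of a power of $\varrho_j$ passes to $\Delta_jw_x$ and $2^j\Delta_jw$, uniformly in $\varepsilon$. Summing over $j$, we bound $|w(x+h)-w(x)|$ by $C|h|^{1-\alpha}$, and by $C|h||x|^{-\alpha}\log(|x|/|h|)$ if $2|h|\le|x|\le\pi$. Hence, for $|x|\le\pi$ and all $h$,
\begin{equation}\label{wmod}
|w(x)|\le C|x|^{1-\alpha},\qquad|w(x+h)-w(x)|\le C|h|^{1-\alpha/2}|x|^{-\alpha/2}.
\end{equation}

Fix $0<\rho\le\pi$. Let $\zeta$ be a smooth periodic cutoff that equals $1$ for $|x-\rho|\le\rho/4$ and is supported in $|x-\rho|\le\rho/2$. The function $z=\zeta u$ solves
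$$
z_t+\Lambda^\alpha z-(zw)_x=[\Lambda^\alpha,\zeta]u-\zeta'uw=O(\rho^{-2\alpha}).
$$
Lemma \ref{l:freq}, \eqref{wmod} and $|xu_0'|\le2u_0$ give $\|\Delta_jz\|_\infty\le C\rho^{-\alpha}(2^j\rho)^{-\alpha/2}$ for $2^j\rho\ge1$. By \eqref{ker}, $\Delta_j(u-z)(\rho)$ obeys the same bound. Therefore
\begin{equation}\label{hi}
|\Delta_ju|+|\Delta_jw_x|\le C\varrho_j^{-\alpha}(2^j\varrho_j)^{-\alpha/2}.
\end{equation}
Since also $|\Delta_ju|\le Cm2^j$, it follows that
\begin{equation}\label{far}
u\le Cm^{c}\qquad\text{for }1\le x\le\pi .
\end{equation}

The function $Y=U_x-w_x$ solves $\varepsilon Y_t+\cL Y=\varepsilon u_t+\lambda_NU_x$ with $Y(0)=0$. By \eqref{norm} and \eqref{wmod}, $|\Delta_ju_t|+|\Delta_ju|\le C2^j\varrho_j^{1-2\alpha}$. Since $\beta\ge\alpha$,
$$
|\Delta_jY|\le C(\varepsilon+\lambda_N)\varrho_j^{-\alpha}(2^j\varrho_j)^{1-\alpha}.
$$
We use this bound for $2^j|x|\le(\varepsilon+\lambda_N)^{-1}$ and \eqref{hi} for the other $j$. On $(0,\pi]$ we obtain
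\begin{equation}\label{close}
|w_x-U_x|\le\theta x^{-\alpha},\quad|w-U|\le\theta x^{1-\alpha},\qquad\theta=C(\varepsilon+\lambda_N)^{\alpha/2}.
\end{equation}

\textbf{Step 2. (The mass for $t\le1$)}
For $\rho\le2$ let $I(t)=\rho^{-1}\int_0^\rho Z\,dx\le Z(t,\rho)$. Since $k$ is symmetric and $Z$ is nondecreasing, \eqref{odd} gives $\int_0^\rho\Lambda^\alpha Z\le k_0\int_0^\rho x^{-\alpha}Z$. By \eqref{close}, $w\ge Z-\rho^{1-\alpha}$ on $(0,\rho)$. Hence
$$
\rho I'\ge\tfrac12Z(t,\rho)^2-C_1\rho^{1-\alpha}Z(t,\rho).
$$
If $I\ge8C_1\rho^{1-\alpha}$ at some $t\le1$, then $\rho I'\ge I^2/4$ from then on. So $I$ becomes infinite within time $\rho^\alpha/2<1$, which is impossible. Taking $\rho=2x$, we get $U\le Z\le A_0x^{1-\alpha}$ for $t\le1$ and $x\le1$.

\textbf{Step 3. (The mass for $t\ge1$)}
Let $\eta=\min\{1,k_0,k_{1-\alpha}\}/5$ and $\psi=g(t)+\eta x^{1-\alpha}$. Here $g$ is any positive $C^1$ function with $g(0)=2\pi m_0$ and $g'\ge-\eta^2g^{1-\alpha}/2$. We claim that $U<\psi$ for $x>0$.

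Since $U\le\pi m_0$, a first contact point has $0<x<1$. There $u\le2\eta x^{-\alpha}$ and $w\le2\psi$, while $\Lambda^\alpha\psi\ge5\eta x^{-\alpha}\psi$. So
$$
0\ge g'+\Lambda^\alpha\psi-uw\ge g'+\eta x^{-\alpha}\psi\ge g'+\eta^2g^{1-\alpha}>0,
$$
which proves the claim. For small $m_0$ we can take $g$ arbitrarily small on $[1,2]$. With Step 2 we conclude that
\begin{equation}\label{A0}
U(t,x)\le A_0x^{1-\alpha}\qquad\text{for }0\le t\le2,\ x>0.
\end{equation}

\textbf{Step 4. (No concentration away from the origin)}
Now let $\zeta$ be an even cutoff on $\RR$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. Put
$$
\Phi=x+\zeta U\ge x/2,\qquad\cD=x\pax-1-\delta .
$$
The number $\delta$ is chosen small first, and then $m_0$ and $\theta$. We claim that $\cD\Phi<0$ for $x>0$ and $t\le2$.

For $x\ge1$ this follows from \eqref{far}. For $t=0$ and $x\le1$ it holds because $U_0$ is concave on $(0,\pi)$. Also $\cD\Phi/x\to-\delta\Phi_x(t,0)<0$ as $x\to0$. So a first zero occurs at some $(t,x)$ with $0<x<1$. There
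$$
xU_x-U=\delta\Phi,\qquad xu_x=\delta(u+1-m),\qquad\cD\Lambda^\alpha U\le\cD(uw).
$$
Let $q=x^{\alpha-1}\max\{U(t,x),0\}\le A_0$. The first identity gives $u\le m+\delta+2qx^{-\alpha}$ and $u\le2\Phi/x$. With \eqref{close},
$$
\cD(uw)=u(xw_x-w)+\delta(1-m)w\le\big(\delta(m+\delta+4q)+6\theta\big)x^{-\alpha}\Phi .
$$
The function $(1-\zeta)U$ is odd, is bounded by $\pi m$ and vanishes on $[-2,2]$. So $|\cD\Lambda^\alpha(U-\Phi)|\le Cmx$, and
\begin{equation}\label{upper}
\cD\Lambda^\alpha\Phi\le\big(4\delta q+\delta^2+Cm+6\theta\big)x^{-\alpha}\Phi .
\end{equation}

Write $\Phi(y)=y^{1+\delta}\varphi(y)$. Then $\varphi$ is positive and nonincreasing, and $\varphi'(x)=0$. Split off $\varphi(x)y^{1+\delta}$. The remainder vanishes to second order at $x$, so we may differentiate the kernel and obtain
$$
\cD\Lambda^\alpha\Phi(x)=-\alpha k_{1+\delta}x^{-\alpha}\Phi(x)+\int_0^\infty y^{1+\delta}(\varphi(x)-\varphi(y))\,\cD k(x,y)\,dy .
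$$
For $y<x$ we have $\cD k<0$, so the integrand is nonnegative. For $y>x$ we have $k=\sum_{n\text{ odd}}a_nx^ny^{-1-\alpha-n}$ with $0<a_1\le a_3\le\dots$. Hence
$$
\cD k\ge a_1xy^{-2-\alpha}(x^2/y^2-\delta).
$$
The integrand can be negative only for $y>x/\sqrt\delta$, and this range contributes at least $-C\delta^{1+\alpha/4}x^{-\alpha}\Phi$. So $\cD\Lambda^\alpha\Phi\ge c_2\delta x^{-\alpha}\Phi$ with $c_2=c_2(\alpha)>0$. If $q\le c_2/8$, this contradicts \eqref{upper}.

If $q>c_2/8$, then $x^{1-\alpha}\le Cm_0$. By \eqref{A0}, for a large $L=L(\alpha)$ and $y\ge Lx$,
$$
\frac{\varphi(y)}{\varphi(x)}\le\frac{1+A_0(Lx)^{-\alpha}}{qx^{-\alpha}}\le\frac12 .
$$
For $\delta\le1/(8L^2)$, the range $Lx\le y\le2Lx$ then contributes at least $cx^{-\alpha}\Phi$, with $c$ independent of $\delta$. This again contradicts \eqref{upper}, and the claim follows.

The claim and \eqref{A0} give $u\le\Phi_x\le2\Phi/x\le2+2A_0x^{-\alpha}$ on $(0,1]$. With \eqref{far} we get $\cN\le2+2A_0<3A_0$, a contradiction. \qed

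\section{Proof of Theorem \ref{t:blow}: Blow-up with a slow signal}\label{s:slow}

Let $d=\alpha-\beta>0$. Fix $N$ with $\varepsilon\ge3$ and $\lambda_N\le1$. Choose $\gamma$ close enough to $1-\alpha$, and then $\kappa$, so that
$$
0<\gamma<1-\alpha<1-d<\kappa<\gamma+\alpha<1 .
$$
Let $K(t)=e^{-(1+\lambda_N)t/\varepsilon}$. For $t_0\le2$ we solve \eqref{norm} from time $t_0$ with data $u=m$ and $w=K(t_0)\sin x$. Then
$$
w=K(t)\sin x+\tilde w,\qquad\tilde w=\frac1\varepsilon\int_{t_0}^te^{-(t-s)\cL/\varepsilon}\Lambda^\beta U(s)\,ds .
$$
For $t<t_0$ we set $Z=mx$ and $w=0$, so that \eqref{Zeq} still holds. The function
$$
\cN(t_0)=\max_{[t_0,2]\times(0,\pi]}x^{-\gamma}Z(t,x)
$$
is continuous, and $\cN(2)<1$ for small $m$. In Steps 1--6 we assume $\cN(t_0)\le1$ and deduce $\cN(t_0)<1$. All constants, and the required smallness of $m$, are independent of $t_0$. The constants are also independent of $m$.

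\textbf{Step 1. (The drift as a potential)}
Call an odd periodic function \emph{positive} if it is nonnegative on $(0,\pi)$. On odd functions, $P_\rho=e^{-\rho\Lambda}$ has the kernel
\begin{equation}\label{pois}
P_\rho(x,y)=\frac{\sinh\rho\,\sin x\,\sin y}{\pi(\cosh\rho-\cos(x-y))(\cosh\rho-\cos(x+y))}
\end{equation}
on $(0,\pi)^2$. So $P_\rho$ preserves positivity. By subordination, so do $e^{-t\Lambda^\alpha}$, $e^{-t\cL}$ and $\Lambda^{-b}=\Gamma(b)^{-1}\int_0^\infty s^{b-1}P_s\,ds$. Define
$$
\cR=\Lambda^\beta(\varepsilon\Lambda^\alpha-\cL)^{-1}=\Lambda^{-d}\sum_{n\ge0}\frac{(\Lambda^{-d}+\lambda_N\Lambda^{-\alpha})^n}{\varepsilon^{n+1}}=\int_0^\infty\varpi(s)P_s\,ds .
$$
Here $\varpi\ge cs^{d-1}$ for all $s$, $\varpi\le Cs^{d-1}$ for $s\le1$, and $\int\varpi e^{-s}ds\le1$. By \eqref{norm}, the function $h=w+\cR U$ solves
\begin{equation}\label{heq}
h_t+\varepsilon^{-1}\cL h=\cR(uw),\qquad h(t_0)=K(t_0)\sin x .
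\end{equation}

As long as $w$ is positive, so is $U$. Moreover $w\le h$, $h\ge K\sin x$, and $h=\Lambda^{-d}G$ with $G$ positive. By \eqref{pois}, $|\partial_\rho\log P_\rho(x,y)|\le C/\rho$ for $\rho\le2\pi$. Hence $P_\rho h\approx\int_\rho^\infty s^{d-1}P_sG\,ds$ for $\rho\le\pi$, and
\begin{equation}\label{A1}
P_{\rho'}h\le CP_\rho h\qquad\text{for }0\le\rho\le\rho'\le\pi .
\end{equation}
We measure the drift at scale $\rho\le\pi$ by
\begin{equation}\label{adef}
a(t,\rho)=\pax P_\rho h(t,0)\approx\int_0^\pi\frac{\rho\sin y}{(\rho+y)^4}\,h(t,y)\,dy .
\end{equation}
From \eqref{pois} and \eqref{A1}, using $h(x)\ge cP_xh(x)$, we get
\begin{equation}\label{aprop}
cK(t)\le a(t,\rho')\le Ca(t,\rho)\quad(\rho\le\rho'),\qquad h(t,x)\ge c\,a(t,x)\sin x .
\end{equation}
Since $\Lambda^\beta=c\int_0^\infty(1-P_s)s^{-1-\beta}ds$, equation \eqref{heq} gives
\begin{equation}\label{grow}
\pat P_\rho h\ge-C\rho^{-\beta}P_\rho h+c\rho^dP_\rho(uw),\qquad\pat a\ge-C\rho^{-\beta}a .
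\end{equation}

Let $x\le\pi/2$ and $0<b<1$. If $0\le g(y)\le\max\{x,y\}^b$ on $(0,\pi)$, then \eqref{pois} gives $P_sg(x)\le Cx(x+s)^{b-1}$ for $s\le1$ and $P_sg(x)\le Cxe^{-s}$ for $s\ge1$. With $b=\gamma$ and $\cN\le1$ this yields
\begin{equation}\label{RU}
0\le\cR U(x)\le Cx^{\gamma+d}.
\end{equation}

We now introduce, for a small constant $\eta>0$, the hypothesis
\begin{equation}\tag{H}\label{H}
w\text{ is positive and }Z(t,x)\le\eta x^\kappa a(t,x)\text{ on }(0,\pi],\text{ for }t_0\le t\le t_1.
\end{equation}
It gives $U(y)\le C\eta a(t,x)\max\{x,y\}^\kappa$. Since $\kappa+d>1$, we get $\cR U\le C\eta xa(t,x)$ for $x\le\pi/2$. By \eqref{aprop}, we can fix $\eta$ so that this is at most $h/2$. For $x\ge\pi/2$ we use $U(y)\le m(\pi-y)$, which gives
$$
P_sU(x)\le2m\arctan\frac{\sin x}{e^s-\cos x}\le2me^{-s}\sin x .
$$
So $\cR U\le2m\sin x\le h/2$ there. Thus \eqref{H} implies
\begin{equation}\label{wh}
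h/2\le w\le h\qquad\text{on }(0,\pi).
\end{equation}

\textbf{Step 2. (Positivity limits the mass)}
Assume \eqref{H}. Let $I=[x-\rho,x+\rho]$ with $2\rho\le x\le\pi-2\rho$. For $y\in I$, \eqref{pois} gives $P_\rho(x,y)\ge c/\rho$ and $P_\rho(y,\cdot)\ge cP_\rho(x,\cdot)$. By \eqref{A1} and \eqref{wh}, $w\ge cP_\rho h(x)$ on $I$. So \eqref{grow} gives
$$
\pat\log P_\rho h(x)\ge c\rho^{d-1}\int_Iu-C\rho^{-\beta}.
$$
The $n$-th Fourier coefficient of $\tilde w+\cR U$ is $O(1/|n|)$. Hence $cK\le P_\rho h(x)/\sin x\le K+C/\rho$, and $K\ge c$ for $t\le2$. Over a time interval of length $\tau\le1$ we obtain
$$
\int\!\!\int_Iu\le C\tau\rho^{1-\alpha}+C\rho^{1-d}\log(2/\rho).
$$
Up to symmetries and points of $\pi\ZZ$, any interval $I$ of length $\ell\le1$ is covered by such intervals with radii $2^{-i}\ell$, boundedly many for each $i\ge1$. Therefore
\begin{equation}\label{kaplan}
\int\!\!\int_Iu\le C\ell^{1-d}\log(2/\ell)\quad\text{over time intervals of length at most }\ell^\beta .
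\end{equation}
As in \eqref{wpt}, it follows that
\begin{equation}\label{wcrit}
\|\Delta_j\tilde w\|_\infty\le C(1+j)2^{-j(1-\alpha)} .
\end{equation}
In particular $\tilde w$ has the modulus of continuity $C\ell^{1-\alpha}\log(2+1/\ell)$.

\textbf{Step 3. (Scales with a weak drift)}
Let $S\ge1$ and $0<\theta\le1$. Suppose that \eqref{H} holds up to time $t$, that $\rho$ is small in terms of $S$ and $\theta$, and that $a(t,\rho)\le\rho^{\theta-\alpha}$. Put $X=S^{1/\alpha}\rho$ and $t'=t-X^\alpha$. We claim that
\begin{equation}\label{weak}
Z(t,\rho)\le C\int_0^\infty q(y)Z(t',y)\,dy,\qquad q(y)=\frac{\rho yX^\alpha}{(X+y)^{3+\alpha}},
\end{equation}
with $C$ independent of $S$ and $\theta$.

Let $\max\{t',t_0\}\le s\le t$. By \eqref{grow} and $\alpha>\beta$, we have $a(s,\rho)\le2a(t,\rho)$, and so $K(s)\le C\rho^{\theta-\alpha}$. We first show that
\begin{equation}\label{lin}
w(s,x)\le(\rho+x)X^{-\alpha}\qquad\text{for }x>0.
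\end{equation}
Let $R=\rho^{-\theta/8}$. For $x\ge R\rho$ this follows from \eqref{wcrit}. If it failed at some $x\le R\rho$, then \eqref{wcrit} would give $w\ge\rho^{1-\alpha}/(2S)$ on $[x,x+\rho/R]$. By \eqref{adef}, we would get $a(s,\rho)\ge cR^{-6}\rho^{-\alpha}/S>2\rho^{\theta-\alpha}$, which is false.

Let $p_T$ be the kernel of $e^{-T\Lambda^\alpha}$ on $\RR$, and put
$$
Z_T(x)=\int_0^\infty\big(p_T(x-y)-p_T(x+y)\big)Z(t',y)\,dy .
$$
This function is odd and nondecreasing. With $\vartheta(s)=e^{(s-t')/X^\alpha}$ and $T(s)=\int_{t'}^s\vartheta^\alpha$, the function $\psi(s,x)=Z_{T(s)}(\vartheta(s)(x+\rho)-\rho)$ satisfies
$$
\psi_s+\Lambda^\alpha\psi=(\rho+x)X^{-\alpha}\psi_x,\qquad\psi(s,x)+\psi(s,-x)\ge0 .
$$
So its restriction to $x>0$, extended oddly, is a supersolution of \eqref{Zeq} by \eqref{lin}. The maximum principle gives $Z(t,\rho)\le Z_{T(t)}((2e-1)\rho)$, and $T(t)\approx X^\alpha$.

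The function $-p_T'(z)/(2\pi z)$ is the three-dimensional stable density, which is comparable to $T(T^{1/\alpha}+|z|)^{-3-\alpha}$ by \cite{BlG}. Hence
\begin{equation}\label{oddker}
p_T(x-y)-p_T(x+y)\approx q(y)\qquad\text{for }x\approx\rho,\ T\approx X^\alpha ,
\end{equation}
and \eqref{weak} follows.

Since $Z\le2my$ for $y\ge\pi$ and $Z(\pi)=\pi m$, \eqref{weak} has the following consequence:
\begin{equation}\label{decay}
Z(t',y)\le Q\max\{1,y/\rho\}^\kappa\text{ on }(0,\pi]\ \Longrightarrow\ Z(t,\rho)\le CS^{\frac{\kappa-1}\alpha}Q .
\end{equation}

\textbf{Step 4. (The hypothesis \eqref{H} holds up to time $2$)}
At time $t_0$ it holds strictly, since $m$ is small. By \eqref{wh}, $w\ge\frac12K\sin x$, so positivity is not lost first. Also $Z/(x^\kappa a)\to0$ as $x\to0$. It remains to exclude a first point $(t,\rho)$ with $Z(t,\rho)=\eta\rho^\kappa a(t,\rho)$.

At such a point $\rho^\kappa\le Cm$, so $\rho$ is small. Since $\cN\le1$, we have $a(t,\rho)\le\rho^{\gamma-\kappa}/\eta$. So Step 3 applies with $2\theta=\gamma+\alpha-\kappa$. By \eqref{H} at time $\max\{t',t_0\}$ and \eqref{aprop}, the hypothesis of \eqref{decay} holds with $Q=CZ(t,\rho)$. For a large fixed $S$ this is a contradiction.

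\textbf{Step 5. (Late times)}
Let $\rho_n=2^{-n}(\pi m)^{1/\kappa}$, $s_0=0$ and $s_{n+1}=s_n+\rho_n^{\alpha\beta/4}$. For small $m$ we have $s_n\le1$ for all $n$. We show by induction that
$$
Z(t,x)\le\max\{x,\rho_n\}^\kappa\qquad\text{for }s_n\le t\le2,\ 0<x\le\pi .
$$
This is clear for $n=0$, and for $t\le t_0$. Assume it for $n$, and let $t\ge\max\{s_{n+1},t_0\}$. By \eqref{wh},
$$
a(t,\rho_n)\le2+2\sum_j|\pax P_{\rho_n}\Delta_j\tilde w(t,0)| .
$$
We estimate each term with \eqref{ker}. If $2^j\le\rho_n^{-\alpha/2}$, it is at most $C2^j$. Otherwise, the times before $s_n$ contribute at most $C2^j\exp(-c2^{j\beta/2})$. The later times contribute at most $C2^je^{-c2^j\rho_n}\max\{2^{-j},\rho_n\}^\kappa$. Hence
$$
a(t,\rho_n)\le C\rho_n^{-\alpha/2}+C\rho_n^{\kappa-1}.
$$
Since $\kappa>1-\alpha$, Step 3 applies with $\theta$ and $S$ independent of $n$. Also $t'\ge s_n$. So \eqref{decay} gives $Z(t,\rho_n)\le\rho_{n+1}^\kappa$, which completes the induction.

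Consequently $Z\le\min\{x^\kappa,\pi m\}<x^\gamma$ for $1\le t\le2$.

\textbf{Step 6. (Early times)}
Suppose that $Z(t_*,\rho)=\rho^\gamma$ with $t_0\le t_*\le1$. Then $\rho^\gamma\le\pi m$, so $\rho$ is small. We show that this mass persists long enough to violate \eqref{kaplan}. Put
$$
\theta_0=\tfrac14(1-\alpha-\gamma),\qquad\tau=\rho^{\beta+2\theta_0},\qquad\tau'=\tau\log(1/\rho)\le\rho^{\beta+\theta_0},
$$
and define the forward averages
$$
V(t)=\frac1\tau\int_0^{\tau'}e^{-s/\tau}Z(t+s)\,ds,\qquad J(t)=\frac1\tau\int_0^{\tau'}e^{-s/\tau}(uw)(t+s)\,ds .
$$
Then $V_t+\Lambda^\alpha V=J$. We claim that, for $t\le1$, $x>0$ and a suitable constant $C_0$,
\begin{equation}\label{persist}
Z<\Psi:=\phi V+\tfrac12\rho^\gamma,\qquad\phi(x)=C_0+x^{-\theta_0}.
\end{equation}
Granting this, \eqref{kaplan} gives
$$
\tfrac12\rho^\gamma\le C\rho^{-\theta_0}\tau^{-1}\rho^{1-d}\log(2/\rho)=C\rho^{\gamma+\theta_0}\log(2/\rho).
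$$
This is false for small $\rho$, and so $\cN(t_0)<1$.

We turn to \eqref{persist}. Since $uw$ is positive,
\begin{equation}\label{super}
Z(t+s)\ge e^{-s\Lambda^\alpha}Z(t),\qquad V(t+s)\ge e^{-s\Lambda^\alpha}V(t)\qquad\text{on }(0,\pi].
\end{equation}
As $Z$ is nondecreasing, this gives $Z(t+s,x)\ge Z(t,x)\int_0^{2x}p_s\ge cZ(t,x)$ for $s\le x^\alpha$. Also $Z\ge mx$ on $(0,\pi]$, and $Z\approx mx$ for $x\ge\pi$. So we can fix $C_0$ with $Z\le C_0V$ whenever $x^\alpha\ge\tau$ or $t\le t_0$. For $x^\gamma\le\rho^\gamma/2$, \eqref{persist} follows from $\cN\le1$. Thus a first contact point $(t,x)$ satisfies
$$
t>t_0,\qquad c\rho\le x\le\tau^{1/\alpha}.
$$
In particular $x$ is small. We distinguish two cases, using the exponents
$$
\theta_1=\min\{\gamma+d+\alpha-1,\ \tfrac12(1-\alpha)\theta_0\},\qquad\theta_2=\tfrac13(1-\alpha)\theta_1 .
$$

\emph{Weak drift: $a(t,x)\le x^{\theta_2-\alpha}$.} We apply \eqref{weak} at scale $x$, so $X=S^{1/\alpha}x$ and $\int q\le Cx/X$. Since $\phi$ decreases and $V$ increases, Chebyshev's integral inequality, \eqref{oddker} and \eqref{super} give
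$$
\int q\,\phi V(t')\le\frac{\int q\phi}{\int q}\int qV(t')\le C(C_0+X^{-\theta_0})V(t,x).
$$
For a large fixed $S$ we obtain $Z(t,x)\le C\int q\Psi(t')\le\frac12\Psi(t,x)$, a contradiction.

\emph{Strong drift: $a(t,x)>x^{\theta_2-\alpha}$.} By \eqref{aprop}, \eqref{grow} and \eqref{wh},
\begin{equation}\label{strong}
w(t+s,y)\ge cx^{1-\alpha+\theta_2}\qquad\text{for }0\le s\le\tau',\ x/2\le y\le x .
\end{equation}
For these $y$ we have $\tau V_t=V-Z(t)+\rho Z(t+\tau')\le CV$, because $V\ge my/2$ and $Z\le\pi m$. Using \eqref{odd}, the monotonicity of $V$ and $\tau\ge x^\alpha$, we find for $0<\ell\le x/4$ that
\begin{equation}\label{cacc}
cx^{1-\alpha+\theta_2}V_x(y)\le J(y)\le C\ell^{1-\alpha}\sup_{[y-\ell,y]}V_x+C\ell^{-\alpha}V(x).
\end{equation}
Let $E$ be the maximum of $(y-x/2)V_x(y)$ on $[x/2,x]$. At a maximum point take $\ell=\varsigma(y-x/2)$ with $\varsigma\le1/2$. Then \eqref{cacc} gives
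$$
x^{\theta_2}E\le C\varsigma^{1-\alpha}E+C\varsigma^{-\alpha}V(x).
$$
Choosing $\varsigma^{1-\alpha}$ to be a small multiple of $x^{\theta_2}$, we get $E\le Cx^{-\theta_1/3}V(x)$. Now \eqref{cacc} with $y=x$ and $\ell=x/4$ yields
\begin{equation}\label{Jb}
J(x)\le Cx^{-\alpha-\theta_1/3}V(x).
\end{equation}

Next we show that the drift hardly decreases in time. Let $0\le s\le\tau'$. By \eqref{heq} and \eqref{RU}, $w(t+s)\ge e^{-s\cL/\varepsilon}w(t)-Cx^{\gamma+d}$ at the point $x$. By \eqref{wcrit} and oddness,
\begin{align*}
|(1-e^{-s\cL/\varepsilon})\tilde w(t,x)|&\le C\sum_j(s2^{j\beta})^{1-\alpha}\min\{1,2^jx\}(1+j)2^{-j(1-\alpha)}\\
&\le C(sx^{-\beta})^{1-\alpha}x^{1-\alpha}\log(1/x)\le Cx^{1-\alpha+\theta_1}.
\end{align*}
Also $(K(t)-K(t+s))\sin x\le C\tau'w(t+s,x)$. With \eqref{strong} we obtain
$$
w(t,x)\le(1+Cx^{\theta_1-\theta_2})\,w(t+s,x).
$$
Multiply by $u(t+s,x)$, average in $s$ and use \eqref{Jb}. This gives
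\begin{equation}\label{wV}
wV_x\le J+Cx^{\theta_1/3-\alpha}V\qquad\text{at }(t,x).
\end{equation}

Finally, since $\phi$ decreases and $V$ increases, \eqref{odd} gives
$$
\Lambda^\alpha(\phi V)-\phi\Lambda^\alpha V\ge V(x)\int_0^\infty(\phi(x)-\phi(y))k(x,y)\,dy=c_3x^{-\alpha-\theta_0}V(x).
$$
The substitution $y\mapsto1/y$ on $(0,1)$ shows that
$$
c_3=\int_1^\infty(1-y^{-\theta_0})(1-y^{\theta_0+\alpha-1})k(1,y)\,dy>0 .
$$
At the contact point $Z_x=\Psi_x\le\phi V_x$. By \eqref{wV},
$$
0\ge(\pat+\Lambda^\alpha)(\Psi-Z)\ge\big(c_3x^{-\theta_0}-C\phi x^{\theta_1/3}\big)x^{-\alpha}V>0 .
$$
This contradiction proves \eqref{persist}.

\textbf{Step 7. (Conclusion)}
Fix a small $m$. We have shown that the continuous function $\cN$ omits the value $1$. Since $\cN(2)<1$, it follows that $\cN(t_0)<1$ and \eqref{H} hold for every $t_0\le2$.

Then $Z(t,\pi/2)\ge\pi m/2$ and $Z(t,m^{1/\gamma})\le m$, so $\int_0^\pi u\sin^2x\ge cm^{1+2/\gamma}$. Testing the equation for $U$ with $\sin x$ and using \eqref{wh} gives
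$$
\Big(\frac d{dt}+1\Big)\int_0^\pi U\sin x\,dx=\int_0^\pi uw\sin x\,dx\ge cK(t)m^{1+2/\gamma}.
$$
Integrating over $[t_0,t_0+1]$, we get $K(t_0)\le Cm^{-2/\gamma}$ for all $t_0\le1$. This is false as $t_0\to-\infty$. Theorem \ref{t:blow} is proved. \qed

\appendix
\section{Auxiliary Lemmas}

\begin{lem}\label{l:morrey}
Let $\alpha\le1$ and $0<\gamma<1$. For a solution of \eqref{sys} put
$$
A(t)=\sup_{x<y}\,(y-x)^{-\gamma}\int_x^y(u(t,z)-M)\,dz .
$$
Then $A$ is locally Lipschitz. For almost every $t$ with $A(t)>0$ there are $x<y$ such that $\xi=y-x<1$, $A\xi^\gamma\le M$ and
$$
A'\le|w(y)-w(x)|\,\big(M\xi^{-\gamma}+\gamma A\xi^{-1}\big)-b_\gamma A\xi^{-\alpha}+r .
$$
The constant $b_\gamma>0$ depends only on $\alpha,\mu,\gamma$, and $b_\gamma=b_{1/2}$ for $\gamma\le1/2$.
\end{lem}

\begin{proof}
By \eqref{mass}, the integral is nonpositive when $y-x\ge1$, and it never exceeds $M$. So $A$ is a supremum of locally equi-Lipschitz functions of $t$, and a positive supremum is attained with $0<\xi<1$. At a maximizer,
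$$
u(x)=u(y)=M+\gamma A\xi^{\gamma-1}.
$$
Let $g(z)=\int_z^{z+\xi}(u-M)$. Wherever $A$ is differentiable,
$$
\xi^\gamma A'=(w(y)-w(x))u(x)-\mu\Lambda^\alpha g(x)+\int_x^yf .
$$
The function $g$ attains its maximum $A\xi^\gamma$ at $x$. By Fubini's theorem and the definition of $A$, its mean over $[x,x+L\xi]$ is at most $L^{\gamma-1}A\xi^\gamma$. Take $L=\max\{4,2^{1/(1-\gamma)}\}$. Then \eqref{lap} gives $\Lambda^\alpha g(x)\ge\frac12c_\alpha(L\xi)^{-\alpha}A\xi^\gamma$. Since $f\le r$, the lemma follows.
\end{proof}

\begin{lem}\label{l:freq}
Let $\alpha\le1$ and let $z$ be a periodic classical solution of $z_t+\mu\Lambda^\alpha z=(zw)_x+g$. Let $\varphi_j$ be the kernel of $\Delta_j$ and
$$
R_j(x)=\int_\RR\varphi_j'(x-y)(w(y)-w(x))z(y)\,dy .
$$
Then
$$
\|\Delta_jz(t)\|_\infty\le\|\Delta_jz(0)\|_\infty+C2^{-j\alpha}\sup_{s\le t}\big(\|R_j(s)\|_\infty+\|\Delta_jg(s)\|_\infty\big).
$$
\end{lem}

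\begin{proof}
The block $z_j=\Delta_jz$ solves $\pat z_j+\mu\Lambda^\alpha z_j=w\pax z_j+R_j+\Delta_jg$. Let $|z_j|$ be maximal at $x$, say with $z_j(x)>0$. The function $z_j$ has a primitive bounded by $C2^{-j}z_j(x)$. So, for a large constant $L$, its mean over $[x,x+L2^{-j}]$ is at most $z_j(x)/2$. By \eqref{lap}, $\Lambda^\alpha z_j(x)\ge c2^{j\alpha}z_j(x)$. Hence, for almost every $t$,
$$
\frac d{dt}\|z_j\|_\infty\le-c2^{j\alpha}\|z_j\|_\infty+\|R_j\|_\infty+\|\Delta_jg\|_\infty ,
$$
and it remains to integrate.
\end{proof}

\end{document}
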